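\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\eps}{\varepsilon}
\title{Non-IYB $p$-groups of class three and Kourovka Problem 21.7}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For every prime $p$ we construct a finite $p$-group $K$ of nilpotency
class three that is not IYB. The class is the least possible, and $K$ is
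metabelian. A cyclic direct factor makes $K$ IYB, and for $p\ge5$ a factor
of order $p$ suffices. The group $K$ is a central product of a congruence
quotient in $\SL_2(\Z_p)$ with a group of class two. The second factor
forces a central subgroup of the first to act trivially on a module of
rank three, which a trace obstruction of Gong then rules out. For every
finite set of at least two primes we obtain a metabelian non-IYB group,
involving exactly those primes, whose proper Hall subgroups are all IYB.
One of its Sylow subgroups has class three and the others have prime order.
\end{abstract}

\section{The groups and the problems}
An IYB structure on a finite group $G$ is a $G$-module $A$ together with
a bijection $b:G\to A$ that is a cocycle, meaning that
$b(xy)=b(x)+x\,b(y)$. The groups with such a structure are the involutive
Yang--Baxter (IYB) groups, or equivalently the multiplicative groups of
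finite left braces. They are soluble. Hall subgroups and direct products
of IYB groups are IYB, as are semidirect products of a finite abelian
normal subgroup by an IYB group, and finite nilpotent groups of class at
most two \cite{CJR}.

Ced\'o, Jespers and Okni\'nski proved the IYB property for certain groups
of class three and certain metabelian groups \cite{CJO}, leaving the
general case open; see the introduction of \cite{Bac}. Bachiller found
non-IYB $p$-groups of class nine for large primes \cite{Bac}. Gong found
non-IYB $p$-groups $H$ of class eight for all $p>24$, with the additional
property that $H\times C_{p^8}$ is IYB \cite{Gong}. He deduced that a
soluble group with IYB Sylow subgroups need not be IYB. This answered a
question of Ced\'o and Okni\'nski \cite[Question~1.1]{CO}, which is
Problem~21.7 of the Kourovka Notebook \cite{KN}. Cascella and Vendramin
then showed that the smallest counterexample has order $384$, and gave
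another of order $2^3\cdot3^5$ whose Sylow $3$-subgroup has class three
\cite{CV}. In both of their examples the Sylow subgroups are IYB. To our
knowledge, no non-IYB $2$-group, $3$-group or metabelian group was known,
nor any non-IYB nilpotent group of class less than eight.

\begin{theorem}\label{thm:main}
For every prime $p$ there is a finite $p$-group $K$ of nilpotency class
three that is not IYB. Moreover, there is a cyclic $p$-group $C$ such that
$K\times C$ is IYB. If $p\ge5$, then $C$ has order $p$.
\end{theorem}

\begin{theorem}\label{thm:hall}
Let $\pi$ be a finite set of at least two primes, and let $p\in\pi$.
There is a finite metabelian non-IYB group $G$ with the following
properties. The set of prime divisors of $|G|$ is $\pi$, and every proper
Hall subgroup of $G$ is IYB. The Sylow $p$-subgroup has class three, and
the other Sylow subgroups have prime order. If every
$q\in\pi\setminus\{p\}$ divides $p-1$, then $G$ is supersoluble.
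\end{theorem}

Meng, Ballester-Bolinches and Jim\'enez-Seral proved that a finite soluble
group is IYB when all its Sylow subgroups have class at most two
\cite[Theorem~A]{MBJ}. The class in both theorems is therefore optimal at
every prime. The last assertion of Theorem~\ref{thm:main} gives a negative
answer to the question, left open in \cite[Section~4]{Gong}, whether a
$p$-group $K$ must be IYB when $K\times C_p$ is. For $p=2,3$ our factor $C$
is larger, and we do not settle that question for these two primes. Our
groups have very large order, and we have not tried to minimize it.

We take from \cite{Gong} the use of congruence subgroups of $\SL_2$, the
trace calculation, and the passage from a direct factor to a soluble
counterexample. The new step is to adjoin generators of very large orders
whose commutators are central in the congruence quotient. These generators
can be removed from any IYB structure one at a time, but they continue to
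act on the module that remains. This forces their commutators to act
trivially. The Lazard correspondence is not used, so small primes are
covered.

Throughout, $\eps=1$ if $p=2$ and $\eps=0$ otherwise. For an abelian group
$A$, we write $A[p^i]$ for the subgroup killed by $p^i$. The rank of a
finite abelian $p$-group is its least number of generators. A
characteristic section of $A$ is a quotient $X/Y$, where $Y\le X$ are
characteristic subgroups of $A$. Any group acting on $A$ acts on its
characteristic sections.

\section{A trace obstruction over a commutative ring}
Let $R$ be a commutative ring and $V=\slt(R)$, with the usual basis
$h,e,f$, so that $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. The next lemma is
the calculation of \cite[Lemma~2.1]{Gong}. We repeat it with an arbitrary
scaling factor and without inverting $2$ or $3$.

\begin{lemma}\label{lem:trace}
Let $\theta\in R$. Suppose that a linear map $V\to\End_R(V)$,
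$x\mapsto L_x$, satisfies
\begin{equation}\label{eq:prelie}
 [L_x,L_y]=\theta L_{[x,y]},\qquad L_xy-L_yx=\theta[x,y]
 \qquad(x,y\in V).
\end{equation}
Then $384\,\theta^7=0$.
\end{lemma}
\begin{proof}
Let $D,E,F$ be the images of $h,e,f$, and put $t_i=\tr D^i$. We have
$[D,E]=2\theta E$, $[D,F]=-2\theta F$ and $[E,F]=\theta D$. Commutators
have trace zero, so $\theta t_1=0$ and $2\theta\tr L_x=0$ for all $x$.

The Casimir tensor $\sum a_i\otimes b_i=h\otimes h+2e\otimes f+2f\otimes e$
satisfies $\sum([x,a_i]\otimes b_i+a_i\otimes[x,b_i])=0$. Put
$w=\sum L_{a_i}b_i$ and $\Omega=\sum L_{a_i}L_{b_i}=D^2+2EF+2FE$. By
\eqref{eq:prelie},
\[
 L_xw=\sum_i\bigl(L_{a_i}L_{b_i}x+\theta L_{a_i}[x,b_i]
       +\theta L_{[x,a_i]}b_i\bigr)=\Omega x.
\]
Hence $\Omega=L_w-\theta\ad w$, and $2\theta\tr\Omega=0$ because $\ad w$
has trace zero. Also
$\theta t_2=\tr([E,F]D)=\tr(E[F,D])=2\theta\tr(EF)$, which gives
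$\theta\tr\Omega=3\theta t_2$. Thus $6\theta t_2=0$. Finally,
\[
 \theta t_3=\tr(E[F,D^2])=2\theta\tr\bigl(E(FD+DF)\bigr)
 =2\tr\bigl(E[E,F^2]\bigr)=0.
\]
The Cayley--Hamilton theorem and Newton's identities give
\[
 6D^3=6t_1D^2-3(t_1^2-t_2)D+(t_1^3-3t_1t_2+2t_3)I.
\]
Multiplying by $2\theta$ we get $12\theta D^3=0$. The operator $(\ad D)^5$
is a sum of terms $X\mapsto D^iXD^{5-i}$, so $12\theta(\ad D)^5=0$. As $E$
and $F$ are eigenvectors of $\ad D$ with eigenvalues $\pm2\theta$, both are
killed by $384\theta^6$. Now multiply the relation $Ef-Fe=\theta h$ by
$384\theta^6$.
\end{proof}

\section{Passage to congruence groups}
We first compare powers in a group with multiples in its module. For
$c=0$ this is the mechanism behind \cite[Theorem~2.5]{Bac}, which extends
work of Featherstonhaugh, Caranti and Childs.

\begin{lemma}\label{lem:power}
Let $g$ be an element of $p$-power order acting on a finite abelian
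$p$-group $A$ of rank $r$. Suppose that $(p-1)p^c>r$, and put $x=g^{p^c}$.
For each $j\ge0$ there is an automorphism $u$ of $A$ such that
\[
 x^{p^j}-1=p^ju(x-1)\quad\text{in }\End(A),\qquad b(x^{p^j})=p^ju\,b(x)
\]
for every cocycle $b:\langle x\rangle\to A$. In particular, if $b$ is
injective, then $x$ and $b(x)$ have the same order.
\end{lemma}
\begin{proof}
Let $S$ be the subring of $\End(A)$ generated by the action of $g$.
Represent $g$ by an integer matrix on a minimal generating set of $A$.
This matrix is unipotent modulo $p$, so $(g-1)^r\in pS$ by
Cayley--Hamilton. Thus $p$ and $g-1$ are nilpotent in $S$.

The cyclotomic polynomial $\Phi_{p^{i+1}}(t)$ has the form
$(t-1)^{(p-1)p^i}+pf_i(t)$, where $f_i\in\Z[t]$ and $f_i(1)=1$. For
$i\ge c$ we have $(g-1)^{(p-1)p^i}\in p(g-1)S$. Hence $\Phi_{p^{i+1}}(g)$
is $p$ times a unit of $S$. Taking the product over $c\le i<c+j$ gives
$1+x+\dots+x^{p^j-1}=p^ju$ with $u$ a unit. Both identities follow.
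\end{proof}

Let $\Gamma_i$ be the kernel of $\SL_2(\Z_p)\to\SL_2(\Z/p^i\Z)$. For
$i\ge1+\eps$ and square matrices $U,U'$ of any size over $\Z_p$, direct
expansion gives
\begin{align}
 (1+p^iU)^{p^j}&\equiv1+p^{i+j}U\pmod{p^{2i+j-\eps}},\label{eq:pow}\\
 [1+p^iU,\,1+p^iU']&\equiv1+p^{2i}(UU'-U'U)\pmod{p^{3i}},\label{eq:comm}
\end{align}
where the bracket in \eqref{eq:comm} is the group commutator. For such
$i$, the exponential is a bijection $p^i\slt(\Z_p)\to\Gamma_i$, so the
$p^j$-th power map takes $\Gamma_i$ onto $\Gamma_{i+j}$. For $k\le i$, the
rule $1+p^iX\mapsto X$ induces an isomorphism
$\Gamma_i/\Gamma_{i+k}\cong\slt(\Z/p^k\Z)$. We also have
$[\Gamma_i,\Gamma_j]\le\Gamma_{i+j}$.

For the rest of the paper, fix
\[
 (m,c)=(1,0)\quad\text{if }p\ge5,\qquad
 (m,c)=(2100,40)\quad\text{if }p\le3.
\]
For $m\le i\le4m$ put $H_i=\Gamma_i/\Gamma_{4m}$, and let
\[
 H=H_m,\qquad Z=H_{3m+\eps}.
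\]
Then $H$ has order $p^{9m}$ and class at most three. The subgroup $Z$ is
central and is generated by three elements. By \eqref{eq:pow}, the
solutions of $x^p=1$ in $H$ are the $p^3$ elements of $H_{4m-1}$.

\begin{proposition}\label{prop:centre}
Let $M$ be an $H$-module, let $H_{m+c}\le Q\le H$, and let $b:Q\to M$ be a
bijective cocycle. Then $M$ has a characteristic section
$B\cong(\Z/p^n\Z)^3$, with $n=3m-4c$, on which $Z$ acts nontrivially.
\end{proposition}
\begin{proof}
We check first that $M$ has rank less than $(p-1)p^c$. For $p\le3$ the
rank is at most $9m<2^{40}$. For $p\ge5$ we show that it is at most three
(compare \cite{CD}). Otherwise $M[p]$ contains a submodule $M_0$ of order
$p^4$. On $M_0$, each $x\in H$ satisfies
$1+x+\dots+x^{p-1}=(x-1)^{p-1}=0$. Then $b(x^p)=0$ for all
$x\in b^{-1}(M_0)$, which gives $p^4$ solutions of $x^p=1$ in $H$. This is
impossible.

Put $\nu=m+c$ and $P=H_\nu$. Every element of $P$ is a $p^c$-th power in
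$H$, so Lemma~\ref{lem:power} applies to it, both on $M$ and on quotient
modules of $M$. The elements of $H_{4m-1}$ lie in $P$ and are
$p^{3m-c-1}$-th powers of elements of $P$. Therefore
\[
 b(H_{4m-1})\subseteq M[p]\cap p^{3m-c-1}M.
\]
A cyclic decomposition of $M$ thus has three factors of order at least
$p^{3m-c}$. Since $|M|\le p^{9m}$, the remaining factors have total order
at most $p^{3c}$. It follows that
\[
 B=M/\bigl(M[p^{3c}]+p^nM\bigr)
\]
is free of rank three over $\Z/p^n\Z$. Let $\beta:P\to B$ be the cocycle
induced by $b$. Since $|M|\le p^{3c}|P|$, the subgroup generated by
$\beta(P)$ has index at most $p^{3c}$ in $B$.

Suppose that $Z$ acts trivially on $B$. Put $j=2m-c+\eps$. For $x\in P$ we
have $x^{p^j}\in Z$, so $p^j(x-1)B=0$ by Lemma~\ref{lem:power}. Hence $x$
acts on $B$ by a matrix $1+p^\mu T_x$, where
\[
 \mu=n-j=m-3c-\eps.
\]
Note that $1+\eps\le\mu\le\nu-\eps$ and $3\mu\le n$. The cocycle identity
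shows that
\[
 \alpha(x)=1+p^\mu\Theta_x,\qquad
 \Theta_x=\begin{pmatrix}T_x&\beta(x)\\0&0\end{pmatrix},
\]
defines a homomorphism $\alpha:P\to\GL_4(\Z/p^n\Z)$. Let $R=\Z/p^\mu\Z$.
Modulo $p^\mu$, the map $x\mapsto\Theta_x$ is a homomorphism from $P$ to
the additive group $M_4(R)$. It kills $p^\mu$-th powers, so it factors
through $\Gamma_\nu/\Gamma_{\nu+\mu}\cong V=\slt(R)$. We obtain linear maps
$X\mapsto T_X\in M_3(R)$ and $\delta:V\to R^3$. The cokernel of $\delta$
has order at most $p^{3c}$.

Take $x,x'\in\Gamma_\nu$ with images $X,X'\in V$. Their commutator lies in
$\Gamma_{2\nu}$, so it equals $y^{p^\nu}$ for some $y\in\Gamma_\nu$. By
\eqref{eq:pow} and \eqref{eq:comm}, the image of $y$ in $V$ is $[X,X']$,
because $\mu\le\nu-\eps$. Apply $\alpha$ to the relation
$[x,x']=y^{p^\nu}$ and use the same two congruences, now for $4\times4$
matrices. This gives
\[
 p^{2\mu}[\Theta_x,\Theta_{x'}]\equiv p^{\mu+\nu}\Theta_y\pmod{p^{3\mu}}.
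\]
Divide by $p^{2\mu}$ and put $\kappa=p^{\nu-\mu}=p^{4c+\eps}$. The two
upper blocks give the following identities over $R$:
\[
 [T_X,T_{X'}]=\kappa T_{[X,X']},\qquad
 T_X\delta(X')-T_{X'}\delta(X)=\kappa\,\delta([X,X']).
\]
The Smith normal form of $\delta$ provides a linear map $\eta:R^3\to V$
such that $\eta\delta$ and $\delta\eta$ are both multiplication by
$p^{3c}$. The operators $L_X=\eta T_X\delta$ then satisfy
\eqref{eq:prelie} with $\theta=p^{3c}\kappa=p^{7c+\eps}$. By
Lemma~\ref{lem:trace}, $p^\mu$ divides $384\,\theta^7$. For $p\ge5$ this
says that $p$ divides $384$. For $p\le3$ we have $\mu\ge1979$, whereas
$384\,\theta^7$ has valuation at most $7+7\cdot281=1974$. Both cases are
impossible.
\end{proof}

\section{Removing a large cyclic factor}
An element of very large order produces a large cyclic summand in the
module of any IYB structure. Characteristic subgroups separate that
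summand from the rest.

\begin{lemma}\label{lem:remove}
Let $G=N\rtimes\langle w\rangle$, where $|N|=p^n$ and $w$ has order $p^e$
with $e\ge8\max(n,6)$. Let $b:G\to A$ be an IYB structure. Then there are
a characteristic section $M$ of $A$, a subgroup $N_1\le N$ of index at
most $2^\eps$, and a bijective cocycle $N_1\to M$ for the action
inherited from $A$.
\end{lemma}
\begin{proof}
Put $t=\lfloor e/8\rfloor$, so that $t\ge\max(n,6)$. The rank of $A$ is at
most $n+e\le9t+7<2^t$. Thus Lemma~\ref{lem:power} applies to all $p^t$-th
powers in $G$. In particular $b(w^{p^t})$ has order $p^{e-t}$. Hence
$A=A_1\oplus A_0$, where $A_1$ is cyclic of order at least
$p^{e-t}\ge p^{7t}$ and $|A_0|\le p^{n+t}\le p^{2t}$. Set
\[
 X=A[p^{3t}],\qquad Y=X\cap p^{2t}A,\qquad M=X/Y.
\]
Then $Y=A_1[p^{3t}]$ has order $p^{3t}$.

Let $D\le D'$ be the subgroups of $\langle w\rangle$ of orders $p^{3t}$
and $p^{4t}$. Since $e\ge8t$, every $d\in D'$ is the $p^{3t}$-th power of
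a $p^t$-th power. By Lemma~\ref{lem:power}, $d$ acts trivially on $X$, and
$b(d)$ is an element of $p^{3t}A$ of the same order as $d$. Consequently
$b(D)\subseteq Y$, and equality holds by counting. It also follows that
the subgroup $G_1=b^{-1}(X)$ meets $D'$ exactly in $D$. The orbits of
$\langle w\rangle$ on $N$ have length dividing $p^n$, so $D'$ centralizes
$N$.

If $g\in G_1$, then $b(g^{p^t})\in X$, and Lemma~\ref{lem:power} gives
$g^{p^{4t}}=1$. Therefore $G_1\le N\times D'$. Let $N_1$ be the projection
of $G_1$ to $N$. The kernel of this projection is $D$, so
$N_1\cong G_1/D$. For $g\in G_1$ we have $b(gD)=b(g)+Y$. Hence $b$ induces
a bijective cocycle $G_1/D\to M$. Since $D'$ acts trivially on $X$, each
element of $G_1$ acts on $M$ as its projection to $N_1$ does.

It remains to bound the index. The module $\bar A=A/A[p^{2t}]$ is cyclic,
so each $g\in N$ acts on it as multiplication by an integer
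$a\equiv1\pmod p$. The elements for which $a\equiv1\pmod{p^{1+\eps}}$ form
a subgroup $N_0$ of index at most $2^\eps$. For $g\in N_0$, the integer
$1+a+\dots+a^{p^n-1}$ has valuation exactly $n$. It kills the image of
$b(g)$ in $\bar A$, because $g^{p^n}=1$. Thus
$b(g)\in A[p^{2t+n}]\subseteq X$. This shows that $N_0\le G_1$, and so
$N_0\le N_1$.
\end{proof}

Large cyclic factors therefore behave differently from the small factor
in Theorem~\ref{thm:main}.

\begin{corollary}
Let $p$ be odd, let $N$ have order $p^n$, and let $e\ge8\max(n,6)$. Then
$N\times C_{p^e}$ is IYB if and only if $N$ is IYB.\qed
\end{corollary}

\section{Construction of the counterexamples}
Choose generators $z_1,z_2,z_3$ of $Z$. Let
\[
 W=\langle w_1\rangle\oplus\dots\oplus\langle w_{40}\rangle,
 \qquad |w_k|=p^{e_k},\qquad e_k=81m\cdot10^{k-1}.
\]
Give the forty generators, in any order, the additional names $u_i$ and
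$v_{ij}$, where $1\le i\le10$ and $1\le j\le3$. Define a bilinear map
$\varphi:W\times W\to Z$ by $\varphi(u_i,v_{ij})=z_j$, with trivial value
on all other ordered pairs of generators. Let $K$ be the set $H\times W$
with the multiplication
\[
 (h,w)(h',w')=\bigl(hh'\varphi(w,w'),\,w+w'\bigr).
\]
We identify $h$ with $(h,0)$ and $w_k$ with $(1,w_k)$. Each $w_k$
centralizes $H$ and has order $p^{e_k}$ in $K$. We have
$[u_i,v_{ij}]=z_j$, and all other pairs of these generators commute. Thus
$K$ is a central product of $H$ and a group of class two. It has class at
most three, and in particular is metabelian.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K$ has an IYB structure with module $A$. For $0\le k\le40$
put $K_k=\langle H,w_1,\dots,w_k\rangle$. Then $|K_k|=p^{n_k}$ with
$n_k=9m\cdot10^k$, and $e_k=9n_{k-1}$. By descending induction we construct
a $K$-module $M_k$, a subgroup $Q_k\le K_k$ of index at most
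$2^{\eps(40-k)}$, and a bijective cocycle $Q_k\to M_k$. We start with
$Q_{40}=K$ and $M_{40}=A$.

Given these data for some $k\ge1$, put $N=Q_k\cap K_{k-1}$. The quotient
$Q_k/N$ is cyclic of order $p^e$, where
\[
 e\ge e_k-40\eps\ge8n_{k-1}\ge8\max(\log_p|N|,6).
\]
Choose $w\in Q_k$ generating this quotient. Write $w=xy$, where
$x\in K_{k-1}$ and $y\in\langle w_k\rangle$ has order $p^e$. The commutator
of $x$ and $y$ lies in $Z$, which is central. Since
$p^{e-1}\ge|K_{k-1}|$, it follows that $w^{p^e}=1$. Hence
$Q_k=N\rtimes\langle w\rangle$. Lemma~\ref{lem:remove} now supplies
$Q_{k-1}\le N$, a characteristic section $M_{k-1}$ of $M_k$, and the
cocycle. The whole of $K$ acts on $M_{k-1}$, extending the action of
$Q_{k-1}$. The index bound follows from $|K_{k-1}:N|\le|K_k:Q_k|$.

For odd $p$ we end with $Q_0=H$. For $p=2$, the subgroup $Q_0$ has index
at most $2^{40}$ in $H$, so it contains every $2^{40}$-th power. In both
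cases $H_{m+c}\le Q_0\le H$. By Proposition~\ref{prop:centre}, $M_0$ has a
characteristic section $B\cong(\Z/p^n\Z)^3$ on which $Z$ acts
nontrivially. This section is again a $K$-module.

The additive group $\End(B)$ has rank nine, so each of its subgroups has
rank at most nine. Consider the subgroup spanned by the actions of
$u_1,\dots,u_{10}$. By the Burnside basis theorem, the action of some
$u_i$ is an integer linear combination of the actions of the $u_l$ with
$l\ne i$. All these $u_l$ commute with $v_{i1},v_{i2},v_{i3}$. Therefore
the action of $u_i$ on $B$ commutes with that of each $v_{ij}$. Then
$z_j=[u_i,v_{ij}]$ acts trivially for $j=1,2,3$, a contradiction. So $K$
is not IYB. Its class is exactly three, since groups of class at most two
are IYB.

We now construct $C$, adapting the ring used in
\cite[Corollary~4.1]{Gong}. Put
\[
 J(i,j)=p^i\slt(\Z_p)+p^j\Z_p\cdot1,\qquad S_j=1+p^j\Z_p,
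\]
and regard $S_j$ as a group of scalar matrices. Note that
$p^{i+\eps}M_2(\Z_p)\subseteq J(i,i)$. We claim that
\begin{equation}\label{eq:split}
 1+J(i,j)=\Gamma_i\times S_j\qquad
 \text{if } i,j\ge1+\eps\text{ and }j\le2i-\eps.
\end{equation}
An element on the left has the form $s(1+X)$ with $s\in S_j$ and
$X\in p^i\slt(\Z_p)$. The scalar $\det(1+X)=1+\det X$ lies in $S_{2i}$, so
it is the square of some $s'\in S_{2i-\eps}\le S_i\cap S_j$. Then
$(1+X)/s'\in\Gamma_i$. Conversely, an element of $\Gamma_i$ has trace
congruent to $2$ modulo $p^{2i}$, so it lies in $1+J(i,j)$, and this set is
stable under $S_j$. Finally $\Gamma_i\cap S_j=1$, since $-1\notin S_j$.

Let $J=J(m,2m-\eps)$ and $I=J(4m,3m)$. Then $J\subseteq p^mM_2(\Z_p)$ and
$J^2\subseteq p^{2m}M_2(\Z_p)\subseteq J$, so $J$ is a ring. The inclusions
$p^{3m}J\subseteq I$ and $p^{4m+\eps}M_2(\Z_p)\subseteq I$ show that $I$ is
an ideal of $J$. By \eqref{eq:split}, the adjoint group of the finite
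nilpotent ring $J/I$ is
\[
 (1+J)/(1+I)\cong H\times C,\qquad C=S_{2m-\eps}/S_{3m}.
\]
The group $C$ is cyclic of order $p^{m+\eps}$, which equals $p$ when
$p\ge5$.

For $z\in Z$, the element $\iota(z)=z-1+I$ annihilates $J/I$ on both
sides, again because $p^{4m+\eps}M_2(\Z_p)\subseteq I$. In particular
$\iota$ is a homomorphism from $Z$ to the additive group of $J/I$. The
product
\[
 (a,w)(a',w')=\bigl(aa'+\iota(\varphi(w,w')),\,0\bigr)
\]
therefore makes $(J/I)\oplus W$ an associative nilpotent ring. Comparing
its adjoint law $r\circ r'=r+r'+rr'$ with the definition of $K$ shows that
its adjoint group is $K\times C$. Let $r$ act on the additive group of this
ring by $r'\mapsto r'+rr'$. The identity map is then a bijective cocycle,
so $K\times C$ is IYB.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Take $K$ and $C$ from Theorem~\ref{thm:main}, and write $C$ additively.
For each $q\in\pi\setminus\{p\}$ we choose a $C_q$-module $U_q$ with no
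nonzero fixed point. If $q$ divides $p-1$, let $U_q=C$, with a generator
of $C_q$ acting as a primitive $q$-th root of unity in $\Z_p$. Otherwise
let $U_q=\{(a_i)\in C^q:\sum a_i=0\}$, with $C_q$ permuting the
coordinates cyclically. In both cases $U_q$ is a direct sum of one or more
copies of $C$, so $K\times U_q$ is IYB. Put
\[
 G=K\times\prod_{q\in\pi\setminus\{p\}}(U_q\rtimes C_q).
\]
This group is metabelian, and it is supersoluble if every $q$ divides
$p-1$. Its Sylow $p$-subgroup $P=K\times\prod U_q$ is normal and has class
three. The other Sylow subgroups have prime order.

A Hall subgroup of order prime to $p$ is cyclic. A proper Hall subgroup
of order divisible by $p$ omits some prime $q$. It is then isomorphic to a
direct product of $K\times U_q$ with groups of the form $U_{q'}$ or
$U_{q'}\rtimes C_{q'}$. Each of these factors is IYB, so all proper Hall
subgroups of $G$ are IYB.

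The last step is the fixed-point argument of \cite{Gong}, which rests on
\cite[Proposition~2.3]{Eis}. Suppose that $b:G\to A$ is an IYB structure,
and split $A=A_p\oplus A_{p'}$ into its $p$-part and $p'$-part. Then
$b^{-1}(A_p)=P$, and $Q=b^{-1}(A_{p'})$ is a Hall $p'$-subgroup. For
$x\in P$ and $y\in Q$, apply $b$ to $yx=(yxy^{-1})y$ and compare
components in $A_p$. This gives $y\,b(x)=b(yxy^{-1})$. Hence $b$ restricts
to a bijective cocycle from $C_P(Q)$ onto the group of $Q$-fixed points of
$A_p$, which is a $C_P(Q)$-module. By Hall's theorem $Q$ is conjugate to
$\prod C_q$, whose centralizer in $P$ is $K$. So $K$ would be IYB,
contrary to Theorem~\ref{thm:main}.
\end{proof}

For two primes, the divisibility condition in Theorem~\ref{thm:hall} is
also necessary.

\begin{corollary}
Let $p$ and $q$ be distinct primes. A supersoluble non-IYB group of order
$p^nq$ with IYB Sylow subgroups exists for some $n$ if and only if $q$
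divides $p-1$. In that case it can be chosen metabelian, with Sylow
$p$-subgroup of class three, and for $p\ge5$ with nilpotent residual of
order $p$.
\end{corollary}
\begin{proof}
If $q$ divides $p-1$, take $G=K\times(C\rtimes C_q)$ as above. Its
nilpotent residual is $C$. Now suppose that $q$ does not divide $p-1$, and
let $G$ be supersoluble of order $p^nq$ with an IYB Sylow $p$-subgroup
$P$. If $q>p$, the Sylow $q$-subgroup is normal. If $q<p$, then $P$ is
normal, and an element of order $q$ centralizes every chief factor of $G$
below $P$, since these factors have order $p$. By coprime action it
centralizes $P$. In both cases $G=C_q\rtimes P$, which is IYB.
\end{proof}

\end{document}
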